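\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{A characterization of van der Waerden groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group is a van der Waerden group if all its homomorphisms into compact groups are continuous. We determine the $\sigma$-compact locally compact groups with this property. The criterion has two parts: every subgroup of finite index has open commutator subgroup, and no such subgroup preserves a free ultrafilter on the compact simple quotients, of a given type, of the identity component. It follows that a compact group is the Bohr compactification of its underlying discrete group if and only if that compactification is metrizable. It also follows that a topologically finitely generated compact group is a van der Waerden group exactly when it is tall, which applies to the Bohr compactification of every discrete Kazhdan group. Examples show that none of the hypotheses can be dropped.
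\end{abstract}
\maketitle

\section{Introduction}

In 1933 van der Waerden \cite{vdw} proved that every homomorphism of a compact connected semisimple Lie group into a compact group is continuous. The circle behaves in the opposite way, since most of its characters are discontinuous. Following Comfort, a topological group for which the conclusion of van der Waerden's theorem holds is called a \emph{van der Waerden group}. A compact group has this property precisely when it is the Bohr compactification of its underlying discrete group, and Hart and Kunen \cite{hk} call such a group \emph{self-bohrifying}. The problem is to determine which groups these are; see \cite{cr,hk,ghw} and the recent account \cite{fh}.

Several cases have been treated. Shtern \cite{shtern} extended van der Waerden's theorem to the commutator subgroups of connected Lie groups, and Hart and Kunen \cite{hk} studied infinite products of compact Lie groups. Homomorphisms with finite image are well understood, thanks to Smith and Wilson \cite{sw} and to Nikolov and Segal \cite{ns1}. In particular, the unitary representations with finite image of a compact group are all continuous if and only if there are only finitely many irreducible ones in each dimension \cite{fh}. Nikolov, Schneider and Thom \cite{nst} proved that a compact simple Lie group is never an abstract quotient of a product of finite groups. It is also known that a compact van der Waerden group is \emph{tall}, that is, it has finitely many continuous irreducible representations in each dimension. To our knowledge, however, no necessary and sufficient condition has been available, even for profinite groups.

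Here we solve the problem for all $\sigma$-compact locally compact groups (Theorem \ref{main}). The main step is a description of the discontinuous homomorphisms of an arbitrary locally compact group onto dense subgroups of compact simple Lie groups: on the identity component, each of them is a limit of continuous epimorphisms along an invariant ultrafilter (Theorem \ref{simple}). For compact groups, we deduce that the criterion quoted above from \cite{fh} remains true without the restriction to finite images (Theorem \ref{compact}). We also show that tallness is sufficient when the group of components is topologically finitely generated. In general it is not. For instance, there is a tall compact group in which all subgroups of finite index are open and which maps discontinuously onto $SO(3)$. The proofs combine the absence of small subgroups in $U(n)$ with commutator arguments taken from \cite{vdw} and \cite{nst}. They depend on the classification of finite simple groups through \cite{ns1,ns2}.

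\section{Notation and Basic Facts}

Topological groups are Hausdorff. Homomorphisms are \emph{not} assumed to be continuous. A \emph{representation} is a homomorphism into a unitary group $U(n)$, and irreducible representations are counted up to equivalence. We write $G_0$ for the identity component of $G$, $Z(G)$ for its centre, and $G_d$ for $G$ with the discrete topology. The symbol $G'$ denotes the subgroup generated by the commutators $[x,y]=x^{-1}y^{-1}xy$; no closure is taken. The Bohr compactification of $G$ is $bG$. A compact or discrete group is \emph{tall} if it has only finitely many continuous irreducible representations of each dimension.

By the Peter--Weyl theorem, $G$ is a van der Waerden group if and only if all its representations are continuous. For the same reason, $bG_d$ is metrizable if and only if $G$ has only countably many irreducible representations.

For $u\in U(n)$, let $|u|$ be the operator norm of $u-1$. This function is subadditive and invariant under conjugation and inversion. A subgroup on which $|u|<1$ is trivial.

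By a \emph{compact simple Lie group} we mean a compact connected Lie group $K$ with simple Lie algebra and trivial centre. Such a group is simple as an abstract group. The group $\Aut(K)$ of continuous automorphisms is compact and has a faithful continuous representation on the complexified Lie algebra of $K$. The inner automorphisms already act irreducibly there. The distance from $1$ to $k\in K$ in the metric given by the Killing form is denoted by $\|k\|$. It is preserved by isomorphisms of Lie groups.

The results that we take from the literature are the following.

\begin{proposition}\label{facts}\hfill
\begin{enumerate}
\item Every homomorphism of a compact connected semisimple Lie group into a compact group is continuous \cite{vdw}.
\item If $C$ is a compact connected group, then $C$ is divisible, $C'$ is closed, and $C/Z(C)$ is a product of compact simple Lie groups. Every compact group $G$ has a closed totally disconnected subgroup $D$ with $G=G_0D$ \cite[Chapter 9]{hm}.
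\item A connected locally compact group $C$ has a compact normal subgroup $M$ such that $C/M$ is a Lie group, and $C$ is the product of $M$ and its centralizer. Moreover, $C$ is generated by a compact connected subgroup and one-parameter subgroups, so it has no proper subgroup of finite index \cite{iwasawa,mz}.
\item There is a constant $c$ with the following property. If a profinite group $P$ is topologically generated by $a$ and $b$, then each element of $P'$ is a product of $c$ commutators $[x,y]$ with $x\in P$ and $y\in\{a^{\pm1},b^{\pm1}\}$ \cite[Theorem 1.6]{ns2}.
\item In a topologically finitely generated profinite group, the commutator subgroup is closed and all subgroups of finite index are open \cite{ns1}.
\item If a compact group has only countably many subgroups of finite index, then all of them are open \cite{sw}.
\item A locally compact abelian group has the same compact subsets as it has in the weak topology defined by its continuous characters \cite{glicksberg}.
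\item If $X$ is a compact space, then a bounded subset of $C(X)$ that is compact for pointwise convergence is weakly compact \cite{grothendieck}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{index}
Let $H$ be a subgroup of finite index in a topological group $G$.
\begin{enumerate}
\item If $G$ is a van der Waerden group, then $H$ is open and is a van der Waerden group.
\item If $G$ has only countably many irreducible representations, so does $H$.
\item If $G$ is compact and tall and $H$ is open, then $H$ is tall.
\end{enumerate}
\end{lemma}
\begin{proof}
If the permutation representation on $G/H$ is continuous, then $H$ is open. Next, an irreducible representation $\pi$ of $H$ occurs in the restriction of an irreducible constituent of the induced representation. That constituent has dimension at most $[G:H]\dim\pi$, and it is continuous when $H$ is open and $\pi$ is continuous. Since each restriction has finitely many constituents, the three assertions follow.
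\end{proof}

Let $G$ be locally compact. We denote by $I(G)$ the set of closed normal subgroups $N$ of $G_0$ such that $G_0/N$ is a compact simple Lie group. Given such a Lie group $K$, we put
\[
I_K(G)=\{N\in I(G): G_0/N\cong K\}.
\]
The group $G$ acts by conjugation on each of these sets, and $G_0$ acts trivially. Let
\[
p:G_0\longrightarrow \prod_{N\in I(G)}G_0/N
\]
be the canonical homomorphism.

\begin{lemma}\label{factors}
The following hold for every locally compact group $G$.
\begin{enumerate}
\item The map $p$ is surjective and open.
\item Every homomorphism $\phi$ of $G_0$ onto a dense subgroup of a compact simple Lie group $K$ is trivial on $\ker p$.
\item The stabilizer in $G$ of each point of $I(G)$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C=G_0$. Choose $M$ as in Proposition \ref{facts}(3) and let $Z$ be its centralizer in $C$, so that $C=MZ$.

(1) The members of $I(G)$ are maximal normal subgroups of $C$ with non-abelian simple quotients. Hence $C$ maps onto every finite subproduct, and $p(C)$ is dense. The set $J$ of members containing $M$ is finite, because $C/M$ has finite dimension. If $N\notin J$, then $M$ maps onto $C/N$, so the image of $Z$ in $C/N$ is central and therefore trivial. Consequently
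\[
p(C)=\Bigl(\prod_{N\in J}C/N\Bigr)\times p(M),
\]
which is compact. Thus $p$ is surjective. It is open by the open mapping theorem.

(2) The closure of the image of a normal subgroup of $C$ is normal in $K$, so it is either trivial or all of $K$. Suppose first that $\phi(M)$ is dense. Then $\phi(Z)$ is central, hence trivial. So $\phi$ factors through the compact connected group $C/Z$, and it kills the centre of that group. By Proposition \ref{facts}(2), $\ker\phi$ contains an intersection of members of $I(G)$.

Now suppose that $\phi(M)$ is trivial, so that $\phi$ factors through a connected Lie group. It kills the solvable radical, and then the centre of the semisimple quotient. Thus it factors through a finite product of centre-free connected simple Lie groups. A non-compact factor is abstractly simple and contains an element $u\ne1$ that is conjugate to $u^m$ for all $m\geq1$, namely the exponential of a restricted root vector. We regard $K$ as a subgroup of $U(n)$ and argue as in \cite{vnw}. Squaring permutes the eigenvalues of $\phi(u)$, so they are roots of unity. Some power of $\phi(u)$ is then $1$, whence $\phi(u)=1$. Therefore $\phi$ kills the non-compact factors, and again $\ker\phi$ contains an intersection of members of $I(G)$.

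(3) Given $N$, use (1) to find $x\in G_0$ such that $N$ is the only member of $I(G)$ not containing $x$. The stabilizer of $N$ is then the open set $\{g: gxg^{-1}\notin N\}$.
\end{proof}

If a group $H$ acts on a set $I$, we write $\Fix(h)$ for the set of fixed points of $h\in H$. The next fact is standard (see \cite{katetov}).

\begin{lemma}\label{ultra}
An ultrafilter $\cU$ on $I$ is $H$-invariant if and only if $\Fix(h)\in\cU$ for all $h\in H$. Consequently, there is a free $H$-invariant ultrafilter containing a given set $J\subset I$ if and only if every finite subset of $H$ has infinitely many common fixed points in $J$.
\end{lemma}
\begin{proof}
The graph on $I\setminus\Fix(h)$ with edges $\{i,hi\}$ is a union of paths and cycles, so it can be coloured with three colours. Each colour class $A$ satisfies $A\cap hA=\emptyset$ and cannot belong to an invariant ultrafilter. Hence such an ultrafilter contains $\Fix(h)$. The converse follows from $hA\supset A\cap\Fix(h)$. The last assertion is the finite intersection property for $J$, the sets $\Fix(h)$ and the cofinite sets.
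\end{proof}

\section{Homomorphisms into Simple Lie Groups}

The purpose of this section is to establish the following theorem.

\begin{theorem}\label{simple}
Let $\phi$ be a homomorphism of a locally compact group $G$ onto a dense subgroup of a compact simple Lie group $K$. Then either $\ker\phi$ is open, or there are a $G$-invariant ultrafilter $\cU$ on $I_K(G)$ and continuous epimorphisms $p_N:G_0\to K$ with kernel $N$, for $N\in I_K(G)$, such that
\[
\phi(x)=\lim_{N\to\cU}p_N(x)\qquad(x\in G_0).
\]
In the second case, $\phi$ is continuous if and only if $\cU$ is principal.
\end{theorem}

In particular, $\phi$ is always continuous when $G$ is totally disconnected.

We prepare the proof with several lemmas. The argument for the first one is due to Nikolov, Schneider and Thom \cite{nst}.

\begin{lemma}\label{profinite}
Let $\phi:P\to U(n)$ be a representation of a profinite group, and let $L$ be the closure of $\phi(P)$. Then $L_0$ is abelian.
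\end{lemma}
\begin{proof}
Let $c$ be as in Proposition \ref{facts}(4). Take $a,b\in P$ with $|\phi(a)|$ and $|\phi(b)|$ less than $1/(2c)$, and let $Q$ be the closed subgroup that they generate. Since $|\phi([x,y])|\le2|\phi(y)|$, we have $|\phi(g)|<1$ for all $g\in Q'$. The subgroup $\phi(Q')$ is therefore trivial, and $\phi(a)$ commutes with $\phi(b)$. By density, some neighbourhood of $1$ in $L$ is commutative. This neighbourhood generates a subgroup containing $L_0$.
\end{proof}

The second lemma is van der Waerden's \cite{vdw}. For an element $s$ of a group $S$, let $A_s$ be the set of products of a conjugate of $s^{-1}$ and a conjugate of $s$. It contains $1$ and is invariant under conjugation.

\begin{lemma}\label{nbhd}
Let $S$ be a compact connected Lie group of dimension $d$ with simple Lie algebra, and let $s\in S\setminus Z(S)$. Then the $d$-fold product set $A_s^d$ is a neighbourhood of $1$. Hence $A_s^k=S$ for some $k$.
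\end{lemma}
\begin{proof}
Choose $X$ in the Lie algebra with $Y=\Ad(s^{-1})X-X\neq0$. As the adjoint representation is irreducible, there are $g_1,\dots,g_d$ such that the vectors $\Ad(g_j)Y$ form a basis. The map
\[
(t_1,\dots,t_d)\longmapsto\prod_{j=1}^d g_j[\exp t_jX,s]g_j^{-1}
\]
takes its values in $A_s^d$, sends $0$ to $1$, and has invertible differential at $0$. The last assertion holds because $S$ is compact and connected.
\end{proof}

\begin{lemma}\label{rank}
Let $(K_i)_{i\in I}$ be compact simple Lie groups of rank greater than $n$. Then every homomorphism $\phi:\prod_iK_i\to U(n)$ is trivial.
\end{lemma}
\begin{proof}
Put $m=n+1$. Let $S_1,\dots,S_t$ be the simply connected compact Lie groups of rank $m$ with simple Lie algebra.

We first check that, for $S=S_j$ and any set $X$, every homomorphism $S^X\to U(n)$ is trivial. On the subgroup of constant functions it is continuous by Proposition \ref{facts}(1). It is then trivial on that subgroup, since the rank of $S$ exceeds that of $U(n)$. Applying Lemma \ref{nbhd} in each coordinate, we see that every element of $S^X$ is a product of $2k$ conjugates of constant functions. This gives the claim.

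Now fix $i$, a maximal torus $T_i$ of $K_i$ and a system of simple roots. The Dynkin diagram $\Delta$ is connected, has at least $m$ vertices, and each vertex has at most three neighbours. For each $\alpha\in\Delta$, choose a connected subdiagram $\Delta_\alpha$ with exactly $m$ vertices that contains $\alpha$. It defines a homomorphism $f_\alpha$ from one of the groups $S_j$ into $K_i$, and the image of $f_\alpha$ contains the circle determined by the coroot of $\alpha$. These circles generate $T_i$.

If $\alpha$ and $\beta$ are at distance at least $2m$, then $\Delta_\alpha$ and $\Delta_\beta$ are disjoint and not adjacent, so the images of $f_\alpha$ and $f_\beta$ commute. Fewer than $3^{2m}$ vertices lie at distance less than $2m$ from a given one. Hence we can colour $\Delta$ with pairs $(l,j)$, where $1\le l\le3^{2m}$ and $1\le j\le t$, so that distinct vertices of the same colour are at distance at least $2m$, and $f_\alpha$ has domain $S_j$ when $\alpha$ has colour $(l,j)$. The maps $f_\alpha$ of colour $(l,j)$ combine to a homomorphism from a power of $S_j$ into $K_i$. The torus $T_i$ lies in the product of the images of these $3^{2m}t$ homomorphisms.

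The set of colours does not depend on $i$. Taking the product over $i$, we find that $\prod_iT_i$ lies in the product of finitely many homomorphic images of groups $S_j^X$. So $\phi$ is trivial on $\prod_iT_i$. Every element of $\prod_iK_i$ is conjugate into this subgroup, and the lemma follows.
\end{proof}

For a product $\Pi=\prod_{i\in I}K_i$ and $J\subset I$, let $\Pi_J$ be the subgroup of elements whose coordinates outside $J$ are trivial.

\begin{proposition}\label{product}
Let $\Pi=\prod_{i\in I}K_i$ be a product of compact simple Lie groups, and let $\phi$ be a homomorphism of $\Pi$ onto a dense subgroup of a compact simple Lie group $K$. Then
\[
\cU=\{J\subset I:\phi(\Pi_{I\setminus J})=\{1\}\}
\]
is an ultrafilter. Moreover, there are $J\in\cU$ and isomorphisms of Lie groups $\theta_i:K_i\to K$, for $i\in J$, such that $\phi(x)=\lim_{i\to\cU}\theta_i(x_i)$ for all $x\in\Pi$.
\end{proposition}
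\begin{proof}
It is clear that $\cU$ is a proper filter. For any $J\subset I$, the closures of $\phi(\Pi_J)$ and $\phi(\Pi_{I\setminus J})$ are commuting normal subgroups of $K$, so one of them is trivial. Thus $\cU$ is an ultrafilter.

Embed $K$ in some $U(n)$. By Lemma \ref{rank}, the set of indices $i$ for which $K_i$ has rank at most $n$ belongs to $\cU$. Only finitely many isomorphism types occur there. Hence there are $J\in\cU$ and a group $S$ with $K_i\cong S$ for all $i\in J$, and we may regard $\phi$ as a homomorphism on $S^J$. Its restriction $\theta:S\to K$ to the constant functions is continuous by Proposition \ref{facts}(1).

Let $x\in S^J$ satisfy $\lim_\cU x_i=1$, let $s\in S\setminus\{1\}$, and put $d=\dim S$. By Lemma \ref{nbhd}, we have $x_i\in A_s^d$ for all $i$ in some member of $\cU$. Replacing the other coordinates by $1$ does not change $\phi(x)$. The modified element is a product of $2d$ conjugates of the constant functions $s^{\pm1}$, so
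\[
|\phi(x)|\le 2d\,|\theta(s)|.
\]
Letting $s$ tend to $1$, we obtain $\phi(x)=1$. It follows that $\phi(x)=\theta(\lim_\cU x_i)$ for every $x\in S^J$. In particular, the compact group $\theta(S)$ is dense in $K$. As $S$ is simple, $\theta$ is an isomorphism.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{simple}]
The closure of $\phi(G_0)$ is normal in $K$, so it is either trivial or all of $K$.

In the first case, we pass to $G/G_0$ and assume that $G$ is totally disconnected. We use what Shtern \cite{shtern} calls the discontinuity group. As $V$ runs through the compact open subgroups of $G$, the closures of $\phi(V)$ form a downward directed family of closed subgroups of $K$. Closed subgroups of a compact Lie group satisfy the descending chain condition, so this family has a least member $L$. Conjugation permutes the subgroups $V$. Hence $\phi(G)$ normalizes $L$, and $L$ is normal in $K$. Lemma \ref{profinite} shows that $L\ne K$. Therefore $L$ is trivial and $\ker\phi$ is open.

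In the second case, Lemma \ref{factors} allows us to apply Proposition \ref{product} to the restriction of $\phi$ to $G_0$. We get an ultrafilter $\cU$ on $I(G)$ that contains $I_K(G)$, together with the required formula. The maps $p_N$ can be chosen arbitrarily outside a member of $\cU$. A set $J$ belongs to $\cU$ exactly when $\bigcap_{N\in J}N\subset\ker\phi$. Since $\ker\phi$ is normal in $G$, the ultrafilter is $G$-invariant.

If $\cU$ is free, then $\phi$ kills the inverse image under $p$ of the subgroup of finitely supported elements. This inverse image is dense in $G_0$, because $p$ is open. So $\phi$ is discontinuous.

If $\cU$ is principal at $N$, then
\[
\phi(g)p_N(x)\phi(g)^{-1}=p_N(gxg^{-1})\qquad(g\in G,\ x\in G_0).
\]
Thus $g\mapsto\phi(g)y\phi(g)^{-1}$ is continuous for each $y\in K$. As $K$ is compact and centre-free, the map $k\mapsto(kyk^{-1})_{y\in K}$ is a topological embedding of $K$ in $K^K$. We conclude that $\phi$ is continuous.
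\end{proof}

Conversely, every invariant ultrafilter gives rise to a representation.

\begin{proposition}\label{converse}
Let $G$ be locally compact. To each $G$-invariant ultrafilter $\cU$ on $I_K(G)$ one can attach an irreducible representation $\Phi_\cU$ of $G$ of dimension $\dim K$. It is continuous if and only if $\cU$ is principal, and different ultrafilters give inequivalent representations.
\end{proposition}
\begin{proof}
Choose continuous epimorphisms $p_N:G_0\to K$ with kernel $N$, and put $q=\lim_{N\to\cU}p_N$. By Lemma \ref{factors}(1), the homomorphism $q:G_0\to K$ is surjective. For $g\in G$ and $x\in G_0$ we have
\[
\|p_{gNg^{-1}}(gxg^{-1})\|=\|p_N(x)\|.
\]
The invariance of $\cU$ therefore makes $\ker q$ normal in $G$. So the rule $q(x)\mapsto q(gxg^{-1})$ defines an automorphism $\Phi_\cU(g)$ of $K$, which is continuous by Proposition \ref{facts}(1). We let $\Aut(K)$ act on the complexified Lie algebra of $K$. Since $G_0$ maps onto the inner automorphisms, $\Phi_\cU$ is irreducible, and $G_0\cap\ker\Phi_\cU=\ker q$.

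A set $J\subset I_K(G)$ belongs to $\cU$ if and only if $\bigcap_{N\in J}N\subset\ker q$. So the kernel of $\Phi_\cU$ determines $\cU$. If $\cU$ is free, then $\ker q$ is a proper dense subgroup of $G_0$, and $\Phi_\cU$ is discontinuous. If $\cU$ is principal, then $g\mapsto\Phi_\cU(g)(y)$ is continuous for each $y\in K$. As $\Aut(K)$ is compact, $\Phi_\cU$ is then continuous.
\end{proof}

\section{Van der Waerden Groups}

We can now state the main result of the paper.

\begin{theorem}\label{main}
A $\sigma$-compact locally compact group $G$ is a van der Waerden group if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(A)] For every subgroup $H$ of finite index, $H'$ is open in $G$.
\item[(B)] For every open subgroup $H$ of finite index and every compact simple Lie group $K$, some finite subset of $H$ has only finitely many common fixed points in $I_K(G)$.
\end{itemize}
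\end{theorem}

By Lemma \ref{ultra}, condition (B) says that no such $H$ preserves a free ultrafilter on $I_K(G)$. Two cases are particularly simple.

\begin{corollary}\label{cases}
Let $G$ be a $\sigma$-compact locally compact group.
\begin{enumerate}
\item If $G$ is totally disconnected, then it is a van der Waerden group if and only if it satisfies {\rm(A)}.
\item If $G$ is connected, then it is a van der Waerden group if and only if $G=G'$ and $I_K(G)$ is finite for every $K$.
\end{enumerate}
\end{corollary}

Indeed, in the first case $I(G)$ is empty. In the second, $G$ has no proper subgroup of finite index and acts trivially on $I(G)$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Necessity.} Let $H$ have finite index in a van der Waerden group $G$. By Lemma \ref{index}, $H$ is open and all its representations are continuous. The subgroup $H'$ is the intersection of the kernels of the characters of $H$, so it is closed. Thus $A=H/H'$ is a locally compact abelian group with the same continuous characters as $A_d$. By Proposition \ref{facts}(7), the groups $A$ and $A_d$ have the same compact sets. So $A$ is discrete, which is (A).

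If (B) failed for $H$ and $K$, there would be a free $H$-invariant ultrafilter on $I_K(G)=I_K(H)$. Proposition \ref{converse} would then give a discontinuous representation of $H$.

\emph{Sufficiency.} Let $\phi:G\to U(n)$ be a representation and let $L$ be the closure of its image. The subgroup $H=\phi^{-1}(L_0)$ has finite index. By (A), both $H'$ and $H$ are open. Since $L_0$ is open in $L$, the group $\phi(H)$ is dense in $L_0$. Write $L_0/Z(L_0)=K_1\times\dots\times K_r$ with compact simple Lie groups $K_j$. The canonical homomorphism
\[
q:L_0\longrightarrow L_0/L_0'\times K_1\times\dots\times K_r
\]
has central kernel. The first component of $q\circ\phi$ is trivial on $H'$, so it is continuous on $H$. Each of the other components has dense image, so it is continuous on $H$ by Theorem \ref{simple} and (B).

It remains to pass from $q\circ\phi$ to $\phi$. By what we have just shown,
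\[
\widetilde H=\{(h,l)\in H\times L_0: q(\phi(h))=q(l)\}
\]
is a closed subgroup of $H\times L_0$. If $(h,l)\in\widetilde H$, then $l$ and $\phi(h)$ differ by a central element of $L_0$. Hence every commutator in $\widetilde H$ lies on the graph of $\phi$.

Write $H$ as an increasing union of compact sets $\Omega_m$ containing $1$. Let $C_m$ be the set of products of $m$ commutators of elements of $\Omega_m$. The products of $m$ commutators of elements of $\widetilde H\cap(\Omega_m\times L_0)$ form a compact set, and this set is the graph of the restriction of $\phi$ to $C_m$. That restriction is therefore continuous. The compact sets $C_m$ cover the open subgroup $H'$, so one of them has non-empty interior by Baire's theorem. Thus $\phi$ is continuous at some point, and hence everywhere.
\end{proof}

For a compact group, the property can be recognized by counting the representations of the abstract group.

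\begin{theorem}\label{compact}
For a compact group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is a van der Waerden group, that is, the canonical map $bG_d\to G$ is an isomorphism;
\item[(ii)] $G_d$ is tall;
\item[(iii)] $bG_d$ is metrizable;
\item[(iv)] $G$ satisfies {\rm(A)} and {\rm(B)}.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) This implication is known, and we give the short argument. The homomorphisms $G\to U(n)$ form a compact subset of $U(n)^G$. Their traces therefore form a bounded, pointwise compact set $\mathcal X$, which lies in $C(G)$ by (i). By Proposition \ref{facts}(8), $\mathcal X$ is weakly compact. The multiplicity of a fixed continuous irreducible representation is an integer-valued, weakly continuous function on $\mathcal X$. A point of $\mathcal X$ is determined by the multiplicities of its own finitely many constituents, since the dimension is $n$. Hence $\mathcal X$ is weakly discrete, and so it is finite.

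(ii)$\Rightarrow$(iii) A tall group has only countably many irreducible representations.

(iii)$\Rightarrow$(iv) Each normal subgroup of finite index is the kernel of a finite sum of irreducible representations. So $G$ has only countably many subgroups of finite index, and they are open by Proposition \ref{facts}(6). Let $H$ be one of them. By Lemma \ref{index}(2), the compact dual of the discrete abelian group $H/H'$ is countable, hence finite. Thus $H'$ has finite index and is open. This proves (A).

Suppose that (B) fails for $H$ and $K$. For $N\in I_K(G)$, let $H_N$ be the stabilizer of $N$ in $H$, which is open by Lemma \ref{factors}(3). Given $r\ge1$ and a finite set $E\subset I_K(G)$, the open sets $H_N\times\dots\times H_N$ with $N\notin E$ cover the compact space $H^r$. Finitely many of them suffice. We may therefore choose pairwise disjoint finite sets $I_1,I_2,\ldots\subset I_K(G)$ such that any $r$ elements of $H$ have a common fixed point in $I_r$.

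For each infinite set $A\subset\N$, Lemma \ref{ultra} provides a free $H$-invariant ultrafilter $\cU_A$ containing $\bigcup_{r\in A}I_r$. If $A\cap B$ is finite, then $\cU_A\neq\cU_B$. There is an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. By Proposition \ref{converse}, $H$ has uncountably many irreducible representations. This contradicts Lemma \ref{index}(2).

(iv)$\Rightarrow$(i) This is contained in Theorem \ref{main}.
\end{proof}

Under a finite generation hypothesis, it is enough to count the continuous representations.

\begin{corollary}\label{fg}
Let $G$ be a compact group such that $G/G_0$ is topologically finitely generated. Then $G$ is a van der Waerden group if and only if it is tall.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{compact}. Assume that $G$ is tall, and let $H$ have finite index. Then $H$ contains $G_0$, so it is open by Proposition \ref{facts}(5) and tall by Lemma \ref{index}(3). The group $H/G_0$ is topologically finitely generated. By Proposition \ref{facts}(2), we can write $H=G_0D$, where $D$ is a profinite subgroup topologically generated by finitely many elements $d_1,\dots,d_r$.

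A point of $I_K(G)$ fixed by $d_1,\dots,d_r$ is fixed by $H$, since its stabilizer is closed and contains $G_0$. By Proposition \ref{converse}, distinct such points give inequivalent continuous irreducible representations of $H$ of dimension $\dim K$. So there are only finitely many of them, and (B) holds.

For (A), it suffices to prove that $H'$ is closed. Indeed, $H/H'$ is then a compact abelian group with finitely many continuous characters, so it is finite and $H'$ is open. After dividing by the closed normal subgroup $G_0'$, we may assume that $G_0$ is abelian. The maps $a\mapsto[a,d_j]$ are then continuous endomorphisms of $G_0$. The product $B$ of their images is a closed subgroup contained in $H'$. The set
\[
\{d\in D:[a,d]\in B\text{ for all }a\in G_0\}
\]
is a closed subsemigroup of the compact group $D$, hence a subgroup. It contains every $d_j$, so it equals $D$. Thus $B$ is normal in $H$ and $G_0/B$ is central in $H/B$. It follows that $H'=BD'$, which is compact by Proposition \ref{facts}(5).
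\end{proof}

\begin{corollary}\label{kazhdan}
Let $\Gamma$ be a finitely generated discrete group. Then $b\Gamma$ is a van der Waerden group if and only if $\Gamma$ is tall. Every compact group that contains a dense homomorphic image of a discrete Kazhdan group is a van der Waerden group.
\end{corollary}
\begin{proof}
The representations of $\Gamma$ correspond to the continuous representations of $b\Gamma$, so the first assertion follows from Corollary \ref{fg}. A discrete Kazhdan group is finitely generated, and it is tall by Wang's theorem \cite{wang}. A compact group containing a dense image of it is therefore topologically finitely generated and tall.
\end{proof}

\section{Some Examples and Remarks}

By Theorem \ref{main}, a $\sigma$-compact locally compact group can fail to be a van der Waerden group for only three reasons:
\begin{enumerate}
\item[(i)] some subgroup of finite index is not open;
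\item[(ii)] some open subgroup of finite index has a discontinuous character;
\item[(iii)] some open subgroup of finite index preserves a free ultrafilter on a set $I_K(G)$.
\end{enumerate}
We show that each of these occurs, without the other two, in a tall compact group. Related examples are known. There are profinite groups with finitely many open subgroups of each index and a non-open subgroup of finite index (see \cite{helbig}). There are also ultraproducts of increasingly quasirandom finite groups with a non-trivial character (see \cite{yang}).

Our three examples come from one construction. For $r\ge5$, let $P_r$ be a direct product of $|\Alt(r)|^r+1$ copies of the alternating group $\Alt(r)$. Any $r$ elements of $P_r$ lie in a proper subgroup, namely one on which two of the coordinates agree. Let $X_r$ be the disjoint union of the coset spaces $P_r/M$, over all proper subgroups $M$. Then $P_r$ has no fixed point in $X_r$, but any $r$ of its elements have a common fixed point.

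The group $P=\prod_rP_r$ acts on the disjoint union $X$ of the sets $X_r$. By Lemma \ref{ultra}, there is a free ultrafilter $\cU$ on $X$ that contains $\Fix(g)$ for all $g\in P$.

In each example we take
\[
G=\prod_{r\ge5}W_r,\qquad W_r=V_r\rtimes P_r,
\]
where $V_r$ is a finite or compact connected semisimple Lie group of functions on $X_r$, and $P_r$ generates $W_r$ as a normal subgroup. Such a group $G$ is tall. To see this, recall that the least dimension of a non-trivial representation of $\Alt(r)$ tends to infinity. So the continuous representations of $G$ of a given dimension all factor through one finite subproduct. This subproduct is a compact Lie group whose identity component is trivial or semisimple, and such groups are tall.

We use two facts about alternating groups. Every element of $\Alt(r)$, $r\geq5$, is a commutator \cite{ore}. For each $k$ there is $c(k)$ such that, for all large $r$, every element of $\Alt(r)$ is a product of $c(k)$ $k$-th powers \cite{saxl}. It follows that every subgroup of finite index in $P$ contains a product $\prod_{r\geq r_0}P_r$, and that this product equals its own commutator subgroup.

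\begin{example}
There is a tall compact group that satisfies {\rm(A)} and has a discontinuous homomorphism onto $SO(3)$.
\end{example}
\begin{proof}
Take $V_r=SO(3)^{X_r}$. The normal closure of $P_r$ contains each simple factor of $V_r$, because $P_r$ moves that factor. A subgroup $H$ of finite index in $G$ contains $G_0=SO(3)^X$ and some product $\prod_{r\ge r_0}P_r$. Both groups are perfect, and together they generate an open subgroup. So $H'$ is open.

For $v\in G_0$ and $g\in P$, put $\phi(vg)=\lim_{x\to\cU}v(x)$. This is a homomorphism, since each $g$ fixes a member of $\cU$ pointwise. It is surjective and trivial on every $W_r$, so it is discontinuous.
\end{proof}

\begin{example}
There is a tall profinite group in which every open subgroup has open commutator subgroup, but which has a non-open subgroup of finite index.
\end{example}
\begin{proof}
Take $V_r=\Alt(5)^{X_r}$. As before, $P_r$ normally generates $W_r$. An open subgroup of $G$ contains a product $\prod_{r\geq r_0}W_r$, in which each element is a product of two commutators. The formula of the previous example defines a discontinuous homomorphism of $G$ onto $\Alt(5)$.
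\end{proof}

\begin{example}
There is a tall profinite group in which every subgroup of finite index is open, but which has a discontinuous character.
\end{example}
\begin{proof}
Choose primes $p_r>r$. Let $V_r$ consist of the functions $X_r\to\Z/p_r\Z$ whose sum over each $P_r$-orbit is zero. For $v\in V_r$ we have $\sum_{g\in P_r}gv=0$, and so
\[
|P_r|\,v=\sum_{g\in P_r}(v-gv).
\]
Since $p_r$ does not divide $|P_r|$, the group $P_r$ normally generates $W_r$.

A normal subgroup of index $k$ in $G$ contains all $k$-th powers. It therefore contains $\prod_{r\geq r_0}V_r$ and $\prod_{r\ge r_0}P_r$ for some $r_0$, and it is open.

Write $p(x)=p_r$ for $x\in X_r$, and define a character of $G$ by
\[
\chi(vg)=\lim_{x\to\cU}\exp\bigl(2\pi i\,v(x)/p(x)\bigr)\qquad\Bigl(v\in\prod_rV_r,\ g\in P\Bigr).
\]
It is trivial on every $W_r$, so we only need to show that $\chi\neq1$. Let $Y\subset X$ contain exactly one point of each orbit. One of $Y$ and $X\setminus Y$ belongs to $\cU$, and neither contains a whole orbit. Thus the values of $v$ can be prescribed freely on a member of $\cU$. Taking $v(x)=(p(x)-1)/2$ there, we get $\chi(v)=-1$.
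\end{proof}

Finally, $\sigma$-compactness was used in the proof of Theorem \ref{main} only in order to apply Baire's theorem. It cannot be omitted.

\begin{example}
There is a totally disconnected locally compact group that satisfies {\rm(A)} and {\rm(B)} and is not a van der Waerden group.
\end{example}
\begin{proof}
Let $G$ be the restricted direct product of continuum many copies of the abstract group $SU(2)$. Its centre $Z$ is a vector space of dimension continuum over the field with two elements, so it is isomorphic to $\{\pm1\}^{\N}$. Give $Z$ the corresponding compact topology and declare it open. Since $Z$ is central, this makes $G$ a totally disconnected locally compact group. It is perfect and has no proper subgroup of finite index, so (A) and (B) hold. The coordinate projections $G\to SU(2)$ restrict to continuum many distinct characters of $Z$, and only countably many of these are continuous.
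\end{proof}

\end{document}
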